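# Any one power decides the joint subnormality of commuting subnormal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_1,\dots,T_d$ be commuting subnormal operators. We prove that they have commuting normal extensions if and only if $T_1^{m_1},\dots,T_d^{m_d}$ do, for some positive integers $m_i$. This was known for special classes of 2-variable weighted shifts, and it answers a question of Curto, Lee and Yoon. The powers may be replaced by holomorphic functions, or by finite-to-one maps applied to subnormal blocks. We also determine all systems of monomial conditions that force joint subnormality. For weighted shifts with tensor core or subnormal corner, we determine all polynomial maps that detect subnormality.

## 1. Introduction

All operators are bounded and act on complex Hilbert spaces. A tuple is *subnormal* if it is the restriction of a commuting normal tuple to a common invariant subspace. It is *separately subnormal* if its entries commute and each entry is subnormal. Abrahamse [1] and Lubin [13] showed that separate subnormality does not imply subnormality.

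A *$d$-variable weighted shift* is the tuple of multiplications by $z_1,\dots,z_d$ on the completion of $\mathbb C[z_1,\dots,z_d]$ for an inner product in which the monomials are orthogonal and $\gamma_\alpha=\|z^\alpha\|^2>0$. It is subnormal if and only if $\gamma$ is the moment sequence of a compactly supported positive measure on $[0,\infty)^d$, called its Berger measure [10].

For $d=2$, a *corner* is the restriction to the closed span of $\{z_1^kz_2^l:k\ge a,\ l\ge b\}$. The *core* is the corner with $a=b=1$. The class $\mathcal{TC}$ consists of the separately subnormal shifts whose core has the form $(I\otimes W,\,W'\otimes I)$, with $W,W'$ subnormal unilateral shifts.

### Previous results

Curto, Lee and Yoon [5] asked whether a commuting pair must be subnormal when $(T_1^2,T_2)$ and $(T_1,T_2^2)$ are. They proved this for $\mathcal{TC}$. The stronger implication

$$(T_1^m,T_2^n)\text{ is subnormal for some }m,n\ge1\ \Longrightarrow\ (T_1,T_2)\text{ is subnormal}$$

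was then proved for separately subnormal 2-variable weighted shifts with

* a core of tensor form (Curto–Lee–Yoon [6]);
* a diagonal core (Curto–Lee–Yoon [7]);
* a subnormal corner (Lee–Lee–Yoon [12]).

The last result contains the other two and is the strongest I know of.

In a related direction, Franks [8] proved that a commuting pair is subnormal if $p(T_1,T_2)$ is subnormal for every polynomial $p$ of degree at most 5. Lee, Lee and Yoon [11] showed that subnormality of $T_1$, $T_2$ and $T_1+T_2$ does not suffice.

### New results

The first theorem removes the condition on the core or corner, the weighted shift structure, and the restriction to two variables.

**Theorem A.** *Let $T=(T_1,\dots,T_d)$ be any separately subnormal tuple. The following are equivalent.*

1. *$T$ is subnormal.*
2. *$(T_1^{m_1},\dots,T_d^{m_d})$ is subnormal for all $m_1,\dots,m_d\ge1$.*
3. *$(T_1^{m_1},\dots,T_d^{m_d})$ is subnormal for some $m_1,\dots,m_d\ge1$.*

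*More generally, let $f_i$ be holomorphic on an open neighbourhood of $\sigma(T_i)$ and nonconstant on each of its components. Then $T$ is subnormal if and only if $(f_1(T_1),\dots,f_d(T_d))$ is.*

This answers the question of [5] affirmatively for all commuting pairs, since its hypotheses make $T_1$ and $T_2$ subnormal.

Theorem A is a special case of a result on blocks. Let $S$ be a subnormal tuple on $H$ with minimal normal extension $N$, and let $\sigma(N)$ be the support of the joint spectral measure of $N$. Call a continuous map $F:\sigma(N)\to\mathbb C^k$ *admissible for $S$* if

* (a) every fibre of $F$ is finite;
* (b) $H$ is invariant under $F(N)$;
* (c) $F(S):=F(N)|_H$ commutes with every operator that commutes with $S$.

Every polynomial map with finite fibres on $\sigma(N)$ is admissible.

**Theorem B.** *Let $T=(S^{1},\dots,S^{r})$ be a commuting tuple divided into blocks. Suppose that each block $S^j$ is subnormal and that $F^j$ is admissible for $S^j$. Then*

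$$T\text{ is subnormal}\iff\big(F^1(S^1),\dots,F^r(S^r)\big)\text{ is subnormal}.$$

*The finiteness condition is sharp. For $r\ge2$ and fixed polynomial maps $F^j$ on $\mathbb C^{d_j}$, the equivalence holds for all such $T$ with block lengths $d_j$ if and only if every $F^j$ has finite fibres.*

The next theorem shows that Theorem A is the best possible criterion formed from monomials. Write $\varepsilon_1,\dots,\varepsilon_d$ for the unit multi-indices.

**Theorem C.** *Let $d\ge2$, and let $\mathcal A$ be any collection of nonempty finite subsets of $\mathbb Z_+^d\setminus\{0\}$. Say that a commuting tuple $T$ passes $\mathcal A$ if $(T^\alpha)_{\alpha\in A}$ is subnormal for every $A\in\mathcal A$. The following are equivalent.*

1. *Every commuting $d$-tuple that passes $\mathcal A$ is subnormal.*
2. *Every $d$-variable weighted shift that passes $\mathcal A$ is subnormal.*
3. *Each $\varepsilon_i$ lies in some member of $\mathcal A$, and one member of $\mathcal A$ contains a positive multiple of every $\varepsilon_i$.*

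For the classes treated in [6, 12], we find exactly which polynomial maps can replace $(z_1^m,z_2^n)$.

**Theorem D.** *For a polynomial map $F:\mathbb C^2\to\mathbb C^k$, the following are equivalent.*

1. *For every separately subnormal 2-variable weighted shift $T$ with a subnormal corner, subnormality of $F(T)$ implies that of $T$.*
2. *For every $T\in\mathcal{TC}$, subnormality of $F(T)$ implies that of $T$.*
3. *The Jacobian of $F$ has rank 2 at some point, and $F$ is nonconstant on each coordinate axis.*

Section 5 gives one more application. An arbitrary 2-variable weighted shift is subnormal if and only if $(T_1+T_2,\,T_1T_2)$ is. This fails for general separately subnormal pairs.

**Notation.** We write $\bigvee$ for closed linear span and $F_*m$ for the push-forward of a measure. We often use the fact that a finite real measure with compact support in $\mathbb C^k$ is determined by its integrals against the monomials $y^\alpha\bar y^\beta$.

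## 2. Proof of Theorem A and of the equivalence in Theorem B

By Fuglede's theorem, an operator that commutes with a normal operator also commutes with its adjoint. Hence, if $L$ is a normal extension of a tuple $B$ on $H$, then

$$\langle L^{*\alpha}h,\,L^{*\beta}g\rangle=\langle B^\beta h,\,B^\alpha g\rangle\qquad(h,g\in H).\tag{1}$$

The extension is *minimal* if it acts on $\bigvee_\alpha L^{*\alpha}H$. By (1), any two minimal normal extensions are intertwined by a unitary that fixes $H$.

The next two lemmas are essentially known, and we include proofs for completeness. The first goes back to Olin [14] for one operator; see Conway [3] for tuples. The second goes back to Bram [2]; see also Itô [9].

**Lemma 2.1.** *Let $N$ on $K$ be the minimal normal extension of $S$ on $H$. If $F$ is admissible for $S$, then $M=F(N)$ is a minimal normal extension of $F(S)$.*

*Proof.* Put $X=\sigma(N)$. We first show that the polynomials in $z$, $F$ and $\bar F$ are dense in $C(X)$.

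Let $\varphi\in C(X)$ and $\epsilon>0$. For each $y\in F(X)$, choose a polynomial $p_y(z)$ equal to $\varphi$ on the finite set $F^{-1}(y)$. By compactness, $y$ has an open neighbourhood $U_y$ such that $|\varphi-p_y|<\epsilon$ on $F^{-1}(U_y)$. Let $(\chi_j)$ be a continuous partition of unity on $F(X)$ subordinate to a finite subcover $(U_{y_j})$. Then

$$\Big|\varphi-\sum_j(\chi_j\circ F)\,p_{y_j}\Big|<\epsilon\quad\text{on }X.$$

Each $\chi_j$ is a uniform limit of polynomials in $y$ and $\bar y$. This proves the density.

The space $K_0=\bigvee_\alpha M^{*\alpha}H$ is invariant under $N$, $M$ and $M^*$. By the density just proved, it is invariant under $N^*$. Minimality of $N$ gives $K_0=K$. ∎

**Lemma 2.2.** *If a commuting normal tuple $N$ on $K$ commutes with a subnormal tuple $Q$ on $K$, then $(N,Q)$ is subnormal.*

*Proof.* Let $L$ be the minimal normal extension of $Q$. Let $\mathcal C$ be the unital $C^*$-algebra of operators $X$ on $K$ such that both $X$ and $X^*$ commute with $Q$. It contains the entries of $N$. For $X\in\mathcal C$, set

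$$\widetilde X L^{*\alpha}u=L^{*\alpha}Xu\qquad(u\in K).$$

If $X$ is unitary, (1) shows that this defines an isometry. Since $\mathcal C$ is spanned by its unitaries, $\widetilde X$ is well defined and bounded for every $X\in\mathcal C$.

The map $X\mapsto\widetilde X$ is multiplicative, and it preserves adjoints by (1). Each $\widetilde X$ extends $X$ and commutes with $L^*$, hence with $L$. So $(\widetilde N,L)$ is a normal extension of $(N,Q)$. ∎

The main step follows. An operator commuting with $S$ need not lift to the space of the minimal normal extension of $S$. Joint subnormality with $F(S)$ supplies such a lift.

**Proposition 2.3.** *Let $S$ be a subnormal tuple, let $F$ be admissible for $S$, and let $R$ be a tuple commuting with $S$. If $(F(S),R)$ is subnormal, then so is $(S,R)$.*

*Proof.* Let $N$, $K$ and $M=F(N)$ be as in Lemma 2.1. Let $(M',R')$ be a normal extension of $(F(S),R)$, and put $K'=\bigvee_\alpha M'^{*\alpha}H$. For $h\in H$ we have

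$$R'_jM'^{*\alpha}h=M'^{*\alpha}R_jh.$$

Thus $K'$ is invariant under $R'$, and $R'|_{K'}$ is a subnormal tuple.

By (1) and Lemma 2.1, there is a unitary $U:K\to K'$ with $UM^{*\alpha}h=M'^{*\alpha}h$ for $h\in H$. Put $Q=U^*(R'|_{K'})U$. This is a subnormal tuple on $K$, and for $h\in H$,

$$Q_jM^{*\alpha}h=M^{*\alpha}R_jh,\qquad N_iM^{*\alpha}h=M^{*\alpha}S_ih.$$

Consequently

$$(N_iQ_j-Q_jN_i)M^{*\alpha}h=M^{*\alpha}(S_iR_j-R_jS_i)h=0.$$

The vectors $M^{*\alpha}h$ span a dense subspace of $K$, so $N$ commutes with $Q$. By Lemma 2.2, $(N,Q)$ is subnormal. Its restriction to $H$ is $(S,R)$. ∎

**Proof of the equivalence in Theorem B.** Suppose that $(F^1(S^1),\dots,F^r(S^r))$ is subnormal. By (c), every $F^i(S^i)$ commutes with every $S^j$. Proposition 2.3 therefore lets us replace $F^j(S^j)$ by $S^j$, one block at a time, while keeping the whole tuple subnormal. After $r$ steps we obtain $T$.

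Conversely, let $(L^1,\dots,L^r)$ be a normal extension of $T$. Extend each $F^j$ continuously to the whole ambient space. The restriction of $L^j$ to the reducing subspace $\bigvee_\alpha (L^j)^{*\alpha}H$ is a minimal normal extension of $S^j$. Hence $F^j(L^j)$ extends $F^j(S^j)$. The entries of $F^1(L^1),\dots,F^r(L^r)$ are commuting normal operators, as required. ∎

The sharpness assertion is proved in Section 3.

**Proof of Theorem A.** Let $N_i$ be the minimal normal extension of $T_i$. The spectral inclusion theorem [4] gives $\sigma(N_i)\subset\sigma(T_i)$. For $\lambda\notin\sigma(T_i)$ we then have $(\lambda-N_i)^{-1}|_H=(\lambda-T_i)^{-1}$. The Riesz calculus gives $f_i(N_i)|_H=f_i(T_i)$, and this operator commutes with everything that commutes with $T_i$.

The fibres of $f_i$ on the compact set $\sigma(N_i)$ are finite by the identity theorem. So $f_i$ is admissible, and Theorem B applies with blocks of length one. Taking $f_i(z)=z^{m_i}$ gives the equivalence of (1), (2) and (3). ∎

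## 3. Sharpness

We build counterexamples from signed measures. Let $m$ be a finite real measure with compact support in $\mathbb C^d$. For a polynomial map $F=(F_1,\dots,F_k)$, let $\mathcal P_F$ be the algebra of functions generated by $\mathbb C[z]$ and $\bar F_1,\dots,\bar F_k$. Call $m$ *$F$-positive* if

$$\int|P|^2\,dm\ge0\qquad\text{for all }P\in\mathcal P_F.$$

**Lemma 3.1.** *Suppose that $m$ is $z_i$-positive for every $i$. Let $H_m$ be the Hilbert space obtained from $\mathbb C[z]$ and the form $\int p\bar q\,dm$ by factoring out null vectors and completing. Then multiplication by the coordinates defines a separately subnormal tuple $T_m$ on $H_m$. Moreover:*

1. *if $m$ is $F$-positive, then $F(T_m)$ is subnormal;*
2. *if $T_m$ is subnormal, then $m\ge0$.*

*Proof.* Suppose that $m$ is $F$-positive, and construct $K_F\supset H_m$ from $\mathcal P_F$ in the same way. Choose $c$ with $|F_j|\le c$ on $\operatorname{supp}m$. On that set, $(c^2-|F_j|^2)^{1/2}$ is a uniform limit of polynomials in $F_j$ and $\bar F_j$. Hence

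$$\int(c^2-|F_j|^2)|P|^2\,dm\ge0\qquad(P\in\mathcal P_F).$$

So the multiplications by $F_j$ and $\bar F_j$ are bounded on $K_F$. They are adjoint to each other, and all these operators commute. Thus multiplication by $F$ is a normal tuple on $K_F$ that leaves $H_m$ invariant.

Taking $F=z_i$ proves the first assertion, and general $F$ gives (1). For (2), the scalar spectral measure of a normal extension at the vector $1$ has the same moments as $m$, so it equals $m$. ∎

Let $\phi$ be an analytic disc, that is, a holomorphic map from a neighbourhood of $\overline{\mathbb D}$ to $\mathbb C^d$. Let $\lambda_\phi$ be the image under $\phi$ of normalized arc length on $\partial\mathbb D$. If $F\circ\phi$ is constant, then $P\circ\phi$ is holomorphic for every $P\in\mathcal P_F$. Therefore

$$|P(\phi(0))|^2\le\int|P|^2\,d\lambda_\phi.\tag{2}$$

This allows a negative atom in $m$. The construction generalizes Lubin's example in [13].

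**Proposition 3.2.** *Let $d\ge2$, and let $G^1,\dots,G^n$ be polynomial maps on $\mathbb C^d$. Suppose that some point $a$ is non-isolated in each fibre $(G^j)^{-1}(G^j(a))$. Then there is a separately subnormal $d$-tuple $T$ such that every $G^j(T)$ is subnormal but $T$ is not.*

*Proof.* Since $d\ge2$, we may add the coordinate functions to the list. A non-isolated point of a complex algebraic set lies on an algebraic curve in that set. Parametrize a branch of such a curve. This gives, for each $j$, a nonconstant analytic disc $\phi_j$ with $\phi_j(0)=a$ and $G^j\circ\phi_j$ constant. After shrinking the disc, we may assume $a\notin\phi_j(\partial\mathbb D)$.

By (2), the measure $m=\sum_j\lambda_{\phi_j}-\delta_a$ is $G^j$-positive for every $j$. Since $m(\{a\})=-1$, Lemma 3.1 finishes the proof. ∎

**Proof of sharpness in Theorem B.** Suppose that $r\ge2$ and that one of the polynomial maps $F^j$ has an infinite fibre. Then the map

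$$(z^1,\dots,z^r)\mapsto(F^1(z^1),\dots,F^r(z^r))$$

has an infinite fibre, which contains a non-isolated point $a$. Apply Proposition 3.2 to this map and the $r$ block projections. ∎

The fibres of a scalar polynomial in $d\ge2$ variables have no isolated points. Proposition 3.2 therefore also extends the negative result of [11]: *no finite list of scalar polynomials $p_j$ has the property that subnormality of each $p_j(T)$ forces a separately subnormal $T$ to be subnormal.*

**Example 3.3.** Let $d\ge2$. Let $\omega$ be normalized Haar measure on $\mathbb T^d$, and let $\lambda_i$ be normalized arc length on the unit circle of the $i$-th coordinate axis. Put

$$m=\omega+\lambda_1+\dots+\lambda_d-\delta_0.$$

By (2), $m$ is $F$-positive whenever $F$ is constant on some coordinate axis. This includes each $F=z_i$.

Hence $T_m$ is separately subnormal and not subnormal, while $F(T_m)$ is subnormal for every such $F$. It is a weighted shift, with $\gamma_0=d$, $\gamma_{n\varepsilon_i}=2$ for $n\ge1$, and $\gamma_\alpha=1$ otherwise. For $d=2$ it belongs to $\mathcal{TC}$.

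**Proof of Theorem C.** Subtuples of subnormal tuples are subnormal, so (3)⇒(1) follows from Theorem A. The implication (1)⇒(2) is trivial. Now suppose that (3) fails. There are two cases.

*Case 1: no member of $\mathcal A$ contains positive multiples of all the $\varepsilon_i$.* Then each map $(z^\alpha)_{\alpha\in A}$ vanishes on some axis. The shift in Example 3.3 passes $\mathcal A$ and is not subnormal.

*Case 2: some $\varepsilon_i$ lies in no member of $\mathcal A$.* We perturb a single moment, in the spirit of Stampfli's examples [15]. Let $T$ be the shift with $\gamma_{\varepsilon_i}=2$ and all other $\gamma_\alpha=1$. The map

$$p\mapsto\big(p|_{\mathbb T^d},\ \partial_ip(0)\big)\in L^2(\omega)\oplus\mathbb C$$

is an isometry. For $\alpha\ne0,\varepsilon_i$, it intertwines $T^\alpha$ with $M_{z^\alpha}\oplus0$. These operators are normal and commute, so $T$ passes $\mathcal A$. But $\gamma_{\varepsilon_i}^2>\gamma_0\gamma_{2\varepsilon_i}$, so by Cauchy–Schwarz $T$ has no Berger measure. ∎

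## 4. Proof of Theorem D

A core of tensor form is subnormal, so (1)⇒(2).

### Proof of (3)⇒(1)

Assume that $F(T)$ is subnormal. We may suppose that $F(0)=0$. Write $\gamma(j,l)=\|z_1^jz_2^l\|^2$.

*Step 1: a signed representing measure away from the origin.* By separate subnormality, the rows and columns of $T$ have Berger measures $\sigma_l$ and $\tau_j$:

$$\gamma(j,l)=\int s^j\,d\sigma_l(s)=\int t^l\,d\tau_j(t).$$

Let $\rho$ be the Berger measure of the subnormal corner, so that $\gamma(j,l)=\int s^{j-a}t^{l-b}\,d\rho$ for $j\ge a$ and $l\ge b$. Put $\mu=s^{-a}t^{-b}\rho$ on $(0,\infty)^2$, and fix $n>\max(a,b)$. Then

$$\gamma(j,l)=\int s^jt^l\,d\mu\tag{3}$$

for $j,l\ge n$. The positive measure $\mu$ has bounded support, but it may be infinite.

Let $\pi_1,\pi_2$ be the coordinate projections. For $l\ge n$, the measures $s^n\sigma_l$ and $\pi_{1*}(s^nt^l\mu)$ have the same moments. Hence $\sigma_l=\pi_{1*}(t^l\mu)$ on $(0,\infty)$, and (3) holds for $j\ge1$, $l\ge n$.

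The same argument in the other variable now gives $\tau_j=\pi_{2*}(s^j\mu)$ on $(0,\infty)$ for all $j\ge1$. So (3) holds for all $j,l\ge1$, and $\int s\,d\mu\le\gamma(1,0)$. By symmetry, $\int t\,d\mu\le\gamma(0,1)$.

On $[0,\infty)^2\setminus\{0\}$ define

$$\eta=\mu+\big(\sigma_0|_{(0,\infty)}-\pi_{1*}\mu\big)\times\delta_0+\delta_0\times\big(\tau_0|_{(0,\infty)}-\pi_{2*}\mu\big).$$

This is a locally finite real measure with bounded support, and

$$\int(s+t)\,d|\eta|<\infty,\qquad\gamma(j,l)=\int s^jt^l\,d\eta\quad\text{for }(j,l)\ne(0,0).$$

Let $m$ be the $\mathbb T^2$-invariant measure on $\mathbb C^2\setminus\{0\}$ obtained by spreading $\eta$ uniformly over the tori $|z_1|^2=s$, $|z_2|^2=t$. Then

$$\langle p,q\rangle=\int p\bar q\,dm\qquad\text{for polynomials with }p(0)=q(0)=0.\tag{4}$$

*Step 2: $m$ is positive.* The zero set of a nonzero polynomial has Haar measure zero on each torus with $s,t>0$. Its part off the axes is therefore $|m|$-null.

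Let $J$ be a $2\times2$ minor of the Jacobian of $F$ that is not identically zero. Let $E$ be the union of $\{J\ne0\}$ and the two axes. Then $E$ carries $|m|$. Also, $F$ is finite-to-one on $E$. Indeed, it is nonconstant on each axis, a point with $J\ne0$ is isolated in its fibre, and an algebraic set has only finitely many isolated points.

Fix $i\in\{1,2\}$, and let $m_i=|z_i|^2m$, a finite measure. Let $p$ be a polynomial. By (4), the measure $F_*(|p|^2m_i)$ has moments

$$\langle F(T)^\alpha z_ip,\ F(T)^\beta z_ip\rangle.$$

It is thus the scalar spectral measure, at the vector $z_ip$, of a normal extension of $F(T)$. In particular it is positive.

Write $m_i=h|m_i|$ with $h=\pm1$. The disintegration theorem [4, §VII.2] gives $|m_i|=\int\kappa_y\,d\theta(y)$, where $\theta=F_*|m_i|$. For $\theta$-almost every $y$, the probability measure $\kappa_y$ is carried by the finite set $E\cap F^{-1}(y)$. Positivity of $F_*(|p|^2m_i)$ says that

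$$\int|p|^2h\,d\kappa_y\ge0\quad\text{for $\theta$-almost every }y.$$

Outside one null set, this holds for all $p$ with coefficients in $\mathbb Q+\sqrt{-1}\,\mathbb Q$, and hence for all $p$. Polynomials interpolate arbitrary values on a finite set, so $h\kappa_y\ge0$ for almost every $y$. Thus $m_1,m_2\ge0$. It follows that $m\ge0$ and $\eta\ge0$.

*Step 3: the mass at the origin.* Let $\nu$ be the scalar spectral measure of a normal extension of $F(T)$ at the vector $1$. Its total mass is $\gamma(0,0)$. Since $F(0)=0$, (4) shows that $|y|^2\nu$ and $F_*(|F|^2m)$ have the same moments. Hence $\nu=F_*m$ on $\mathbb C^k\setminus\{0\}$.

The set $\{F=0\}\setminus\{0\}$ is $m$-null. Its part off the axes is null by Step 2. Its part on the axes is finite, and $m$ has no atoms. Therefore the total mass $c$ of $\eta$ satisfies

$$c=\nu(\mathbb C^k\setminus\{0\})\le\gamma(0,0).$$

So $\eta+(\gamma(0,0)-c)\delta_0$ is a Berger measure for $T$, and $T$ is subnormal.

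### Proof of (2)⇒(3)

If $F$ is constant on an axis, Example 3.3 contradicts (2). It remains to treat the case where $F$ is nonconstant on both axes and has rank at most 1 everywhere.

Choose a component $f$ of $F$ and $r\in(0,1)$ such that $\partial_1f(x,0)\ne0$ for $|x|=r$. Fix $x_0$ on this circle. The implicit function theorem gives a holomorphic function $\psi$ near $(x_0,0)$ with

$$\psi(x,0)=x,\qquad f(\psi(x,w),w)=f(x,0).$$

On a small bidisc $U\times\delta\mathbb D$ around $(x_0,0)$, the map $\Psi(x,w)=(\psi(x,w),w)$ is injective, takes values in $\mathbb D^2\cap\{df\ne0\}$, and has Jacobian bounded away from zero. The rank assumption gives $\ker dF=\ker df$ on its image. So $F\circ\Psi$ does not depend on $w$.

For $P\in\mathcal P_F$, the function $P\circ\Psi$ is therefore holomorphic in $w$. Let $A$ be normalized area measure on $\mathbb D$. The mean value inequality in $w$ and a change of variables give

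$$\int_U|P(x,0)|^2\,dA(x)\le C_U\int|P|^2\,d(A\times A),$$

with $C_U$ independent of $P$. Finitely many such discs $U$ cover the circle $|x|=r$. So there are an open annulus $\Omega\subset\mathbb D$ and a constant $C\ge1$ such that

$$\int_\Omega|P(x,0)|^2\,dA(x)\le C\int|P|^2\,d(A\times A)\qquad(P\in\mathcal P_F).\tag{5}$$

With $\lambda_1$ as in Example 3.3, set

$$m=A\times A+\lambda_1-C^{-1}\,(A|_\Omega\times\delta_0).$$

This measure has three positivity properties.

* It is $F$-positive, by (5).
* It is $z_1$-positive. Functions in $\mathcal P_{z_1}$ are holomorphic in $z_2$, so the term $A\times A$ dominates the negative term.
* It is $z_2$-positive. Functions in $\mathcal P_{z_2}$ are holomorphic in $z_1$, so the term $\lambda_1$ dominates the negative term.

On the other hand, $m(\Omega\times\{0\})<0$. By Lemma 3.1, $T_m$ is separately subnormal, $F(T_m)$ is subnormal, and $T_m$ is not subnormal.

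Finally, $m$ is $\mathbb T^2$-invariant and

$$\gamma(j,l)\ge\frac1{(j+1)(l+1)},\qquad\text{with equality for }l\ge1.$$

Thus $T_m$ is a weighted shift whose core has tensor form. This contradicts (2). ∎

## 5. Symmetric functions

Let $e=(e_1,\dots,e_d)$ be the elementary symmetric polynomials. The following consequence of Theorem B needs no assumption on a corner, and does not assume separate subnormality.

**Corollary 5.1.** *A $d$-variable weighted shift $T$ is subnormal if and only if $e(T)$ is subnormal.*

*Proof.* Necessity is clear. Suppose that $e(T)$ is subnormal. For $\zeta\in\{\pm1\}^d$, the tuple $\zeta T=(\zeta_1T_1,\dots,\zeta_dT_d)$ is unitarily equivalent to $T$. So each $S^\zeta=e(\zeta T)$ is subnormal, and these tuples commute with each other.

There is a polynomial map $\Phi$ with $\Phi(e(z))=e(z_1^2,\dots,z_d^2)$. It has finite fibres, because $e$ is surjective and $\Phi\circ e$ has finite fibres. All the tuples $\Phi(S^\zeta)$ equal the same subnormal tuple $\Phi(e(T))$, so together they form a subnormal tuple.

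By Theorem B, the tuples $S^\zeta$ together form a subnormal tuple. Each $T_i$ is a linear combination of its entries $e_1(\zeta T)$. Hence $T$ is subnormal. ∎

The corollary fails for general separately subnormal pairs. In particular, the coordinatewise map in Theorem A cannot be replaced by an arbitrary polynomial map with finite fibres.

**Proposition 5.2.** *There is a separately subnormal pair $(T_1,T_2)$ such that $(T_1+T_2,\,T_1T_2)$ is subnormal but $(T_1,T_2)$ is not.*

*Proof.* Let $J$ be the $2\times2$ matrix with all entries 1, and put $G_n=J+(2^n+2^{-n})I$. Let $H=\bigoplus_{n\ge0}H_n$, where $H_n$ is $\mathbb C^2$ with Gram matrix $G_n$. For a diagonal matrix $D$, let $W_D$ send $v\in H_n$ to $Dv\in H_{n+1}$.

Suppose that $D$ is positive definite and $D^nG_nD^n=\sum_jt_j^nQ_j$ for all $n$, where the sum is finite, $t_j>0$ and $Q_j\ge0$. Then

$$H_n\ni v\longmapsto\big(t_j^{n/2}\zeta^nQ_j^{1/2}D^{-n}v\big)_j\in\bigoplus_jL^2(\mathbb T;\mathbb C^2)$$

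defines an isometry on $H$. It intertwines $W_D$ with the normal operator $\bigoplus_j\sqrt{t_j}\,M_\zeta$, so $W_D$ is subnormal.

This criterion applies to $D=I$. It applies to $D=\operatorname{diag}(1,2)$, because then

$$D^nG_nD^n=2^nJ+\operatorname{diag}(1+2^{-n},\ 4^n+8^n).$$

By symmetry it applies to $D=\operatorname{diag}(2,1)$. So $T_1=W_{\operatorname{diag}(1,2)}$ and $T_2=W_{\operatorname{diag}(2,1)}$ are commuting subnormal operators, and

$$(T_1+T_2,\ T_1T_2)=(3W_I,\ 2W_I^2)$$

is subnormal.

Put $X=2T_1-T_2=W_{\operatorname{diag}(0,3)}$ and $Y=2T_2-T_1=W_{\operatorname{diag}(3,0)}$. Then $XY=0$. If $(T_1,T_2)$ were subnormal, the minimal normal extension $(\widetilde X,\widetilde Y)$ of $(X,Y)$ would satisfy $\widetilde X\widetilde Y=0$. Since $\ker\widetilde X=\ker\widetilde X^*$, we would get $\widetilde X^*\widetilde Y=0$, so the ranges of $X$ and $Y$ would be orthogonal. But these ranges contain the vectors $(0,3)$ and $(3,0)$ of $H_1$, whose inner product is 9. ∎

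I do not know whether the corner hypothesis can be removed from Theorem D for every $F$ satisfying condition (3). Theorem A and Corollary 5.1 remove it for coordinatewise maps and for $(z_1+z_2,\,z_1z_2)$.
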